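\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\I}{\mathcal I}
\newcommand{\G}{\mathcal G}

\begin{document}
\title[Liouville integrability on discrete manifolds]{On the Liouville integrability of Hamiltonian dynamical systems on discrete manifolds with infinitely many local conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scalar Hamiltonian differential-difference systems of arbitrary order, analytic and regular at a constant state, are considered. It is proved that an infinite family of local conservation laws implies the Liouville integrability, near this state, of the $N$-periodic reduction for every $N$ coprime to a fixed integer. No Lax representation or second Poissonian structure is used, and the functional independence of the integrals is derived, not assumed. The proof expresses the quadratic parts of conservation laws through Faber polynomials and applies the theorem on torsion points of plane curves. The Riemann--Burgers and Bogoyavlensky systems are treated as examples, and a similar theorem is obtained for two-component systems of discrete nonlinear Schr\"odinger type.
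\end{abstract}
\maketitle

\section{Preliminary notions and definitions}

Let $M$ be the discrete manifold of complex sequences $w=\{w_n:n\in\mathbb Z\}$, with the shift $\Delta w_n=w_{n+1}$. We study on $M$ the Hamiltonian dynamical systems
\begin{equation}\label{sys}
dw_n/dt=\Delta^nK(w_{-m},\dots,w_m),\qquad K=\vartheta\grad H .
\end{equation}
Typical examples are the Bogoyavlensky lattices \cite{Bo} in logarithmic variables,
\begin{equation}\label{bog}
dw_n/dt=\sum_{j=1}^m(\exp w_{n+j}-\exp w_{n-j}).
\end{equation}
For $m=1$ this is the discrete Riemann--Burgers, or Volterra, equation. Two-component systems are considered in Section \ref{S5}.

The gradient-holonomic criterion of \cite[Proposition 2.4]{PBPS} requires an infinite hierarchy of conservation laws, generated by an asymptotic solution to the Lax equation, and also two compatible Poissonian structures. The Liouville integrability of the finite-dimensional reduction in \cite[Section 3]{PBPS} depends further on an assumed count of independent integrals. We will show that for regular systems \eqref{sys} the hierarchy alone gives complete integrability, for all periods coprime to a fixed integer (Theorem \ref{main}).

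Denote by $\A$ the ring of convergent power series in finitely many of the variables $w_n$. A local functional $\gamma=\sum_n\Delta^n\sigma$, $\sigma\in\A$, has the gradient $\grad\gamma=\sum_j\Delta^{-j}\sigma_{w_j}$. Functionals with equal gradients are identified. An element $X\in\A$ is regarded as a vector field, with
\[
\partial_X=\sum_j(\Delta^jX)\,\partial/\partial w_j,\qquad X'=\sum_jX_{w_j}\Delta^j,\qquad [X,Y]=\partial_XY-\partial_YX .
\]

\begin{definition}
A skew-symmetric operator $\vartheta=\sum_{|j|\le s}\theta_j\Delta^j$, with $\theta_j\in\A$ and $\theta_s\ne0$, is \emph{Poissonian} if the bracket $\{\gamma,\delta\}=(\grad\gamma,\vartheta\grad\delta)$ satisfies the Jacobi identity.
\end{definition}

The Hamiltonian fields $X_\gamma=\vartheta\grad\gamma$ then obey $X_{\{\gamma,\delta\}}=[X_\delta,X_\gamma]$ and the N\"other condition
\begin{equation}\label{noe}
L_X\vartheta:=\partial_X\vartheta-X'\vartheta-\vartheta X'^{*}=0 .
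\end{equation}
Let $\I$ be the space of local conservation laws of \eqref{sys}, that is, of local functionals with $\partial_K\gamma=0$. Let $\I_0\subset\I$ consist of those with $\grad\gamma(0)=0$.

\begin{definition}
The system \eqref{sys} is \emph{regular} if $m\ge1$ and $K_{w_m}(0)K_{w_{-m}}(0)\neq0$.
\end{definition}

Any other constant sequence can be moved to the origin by a translation. \emph{In Sections 1--3 the system is assumed regular, with $\dim\I=\infty$.}

The system, its bracket and its local functionals (summed over one period) restrict to the manifold $M_{(N)}\simeq\C^N$ of $N$-periodic sequences.

\begin{definition}
The reduction to $M_{(N)}$ is \emph{Liouville integrable} near the origin if it has $r$ commuting analytic integrals whose Hamiltonian fields are independent on a dense open set, where $2r$ is the maximal rank of $\vartheta$ on $M_{(N)}$.
\end{definition}

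\begin{lemma}\label{conv}
Let a formal power series $a$ in finitely many variables satisfy $\sum_{j=0}^lc_j\Delta^ja=b$, where $b,c_j\in\A$ and $c_l(0)\ne0$. Then $a\in\A$. If $b=0$ and $a(0)=0$, then $a=0$. The same holds for vector-valued $a$ if the matrix $c_l(0)$ is invertible.
\end{lemma}

\begin{proof}
By iteration, $\Delta^ka=\sum_{j<l}c_{kj}\Delta^ja+b_k$ for every $k\ge l$, with convergent $c_{kj}$ and $b_k$. If $b=0$, then $b_k=0$. Choose $k$ so large that $\Delta^ka$ involves none of the variables of $a,\dots,\Delta^{l-1}a$, and set those variables equal to zero.
\end{proof}

The coefficient of $\Delta^{s+m}$ in $L_K\vartheta=0$ gives
\[
K_{w_m}\Delta^m\theta_s+(\Delta^{s+m}K_{w_{-m}})\theta_s=0 .
\]
Hence $\theta_s(0)\ne0$ by Lemma \ref{conv}. Call a Laurent polynomial \emph{odd} if $\Omega(1/\xi)=-\Omega(\xi)$, and let its degree be its highest exponent. The polynomial $\vartheta_0(\xi)=\sum\theta_j(0)\xi^j$ is odd of degree $s$.

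Since $\vartheta_0(1)=0$, every field $X_\gamma$ vanishes at the origin. Write its linear part as $\Omega_\gamma(\Delta)w_0$. Condition \eqref{noe} at the origin shows that $\Omega_\gamma$ is odd. We put
\[
\omega=\Omega_H,\qquad \V=\{\Omega_\gamma:\gamma\in\I\},\qquad \V_0=\{\Omega_\gamma:\gamma\in\I_0\}.
\]
The dispersion law $\omega=\sum\omega_j\xi^j$ has degree $m$. Let $q$ be the largest integer with $\V\subset\C[\xi^{\pm q}]$; it divides $m$. The group of $k$-th roots of unity is denoted by $\mu_k$.

We use the symbolic representation \cite{SW,MNW}, in which a monomial $w_{j_1}\cdots w_{j_k}$ is replaced by the symmetrization of $x_1^{j_1}\cdots x_k^{j_k}$. The homogeneous part of degree $k$ of an object $Q$, and its symbol, are denoted by $Q^{(k)}$. The following objects are then faithfully represented by regular functions on the torus $T_k=\{x_1\cdots x_k=1\}$:
\begin{itemize}
\item functionals of degree $k$;
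\item vector fields of degree $k-1$, with $x_k=(x_1\cdots x_{k-1})^{-1}$;
\item operators $T^*(M)\to T(M)$ with coefficients of degree $k-2$, where $\Delta$ is replaced by $x_{k-1}$.
\end{itemize}
We say that these objects have $k$ \emph{legs}. For odd $\Omega$, the Lie derivative along the linear field $\Omega(\Delta)w_0$ multiplies each such symbol by
\[
G^k_\Omega=\Omega(x_1)+\dots+\Omega(x_k).
\]
Clearly $G^1_\Omega=G^2_\Omega=0$. For $k\geq3$, after $x_k$ is eliminated,
\begin{equation}\label{ext}
\text{the extreme terms of }G^k_\omega\text{ in }x_1\text{ are }\ \omega_{\pm m}\bigl(1-(x_2\cdots x_{k-1})^{\pm m}\bigr)x_1^{\pm m}\neq0 .
\end{equation}

\begin{lemma}\label{inv}
A functional, field or operator $Q$ with $L_KQ=0$ vanishes if its parts with at most two legs vanish. Moreover, $\{\I,\I\}=0$ and $\dim\V_0=\infty$.
\end{lemma}

\begin{proof}
The lowest nonzero part of $Q$ would be annihilated by $G_\omega^k$ with $k\ge3$, contrary to \eqref{ext}.

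For $\gamma\in\I$ and $\delta\in\I_0$, the conservation law $\{\delta,\gamma\}=\partial_{X_\gamma}\delta$ has no linear part, and its quadratic part is $G^2_{\Omega_\gamma}\delta^{(2)}=0$. So it vanishes. As $\I_0$ has codimension at most one in $\I$, all of $\I$ is commutative.

Finally, if $\delta\in\I_0$ has the quadratic part $\frac12\sum w_nh(\Delta)w_n$ with $h(1/\xi)=h(\xi)$, then $\Omega_\delta=\vartheta_0h$. Thus $\delta\mapsto\Omega_\delta$ is injective on $\I_0$.
\end{proof}

\section{The integrability analysis: resonances and conservation laws}

Our first task is to show that $\V_0$ is large. The obstructions lie on the resonances common to the whole hierarchy, so we consider
\[
D_k=\gcd\{G^k_\Omega:\Omega\in\V\}
\]
in the factorial ring $\C[T_k]$. We write $\dot\Omega=\xi\,d\Omega/d\xi$.

\begin{lemma}\label{four}
For $k\ge5$ one has $D_k=1$. Every irreducible component of $\{D_4=0\}$ has the form $x_ix_j=\epsilon$ with $\epsilon\in\mu_q$, and $G^4_\omega$ vanishes on it to the first order.
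\end{lemma}

\begin{proof}
Let $k\ge4$, and let $\Gamma\subset T_k$ be an irreducible hypersurface on which $G^k_\Omega=0$ for all $\Omega\in\V$. Take independent $\Omega_1,\Omega_2,\Omega_3\in\V$. The curve $\Phi=(\dot\Omega_1,\dot\Omega_2,\dot\Omega_3)$ in $\C^3$ lies in no plane.

At a smooth point, the conormal space of $\Gamma$ in $(\C^*)^k$ is two-dimensional. It contains $\sum_id\ln x_i$ and the three covectors $\sum_i\dot\Omega_a(x_i)\,d\ln x_i$. Hence the points $\Phi(x_1),\dots,\Phi(x_k)$ are collinear.

Since $\dim\Gamma\ge2$, two of the coordinates, say $x$ and $y$, are algebraically independent on $\Gamma$. By the trisecant lemma \cite[Ch.~III, \S1]{ACGH}, a general chord of an irreducible non-planar space curve meets the curve in two points only. So for each $i$ one has identically $\Phi(x_i)=\Phi(x)$ or $\Phi(x_i)=\Phi(y)$. The coordinates therefore fall into two groups of nonconstant functions, algebraic over $\C(x)$ and over $\C(y)$ respectively. It follows that $\dim\Gamma=2$ and $k=4$.

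The product of the coordinates in one group is algebraic over both fields, hence constant. Each group thus has two members, and after renumbering $\Gamma=\{x_1x_2=\epsilon\}$. Then $\Omega(x)+\Omega(\epsilon/x)=\Omega(x)-\Omega(x/\epsilon)$ is constant for all $\Omega\in\V$. Its constant term is zero, so $\epsilon^q=1$. Finally, $dG^4_\omega\neq0$ on $T_4$ wherever $\dot\omega(x_1)\neq\dot\omega(x_3)$, and this holds at a general point of $\Gamma$.
\end{proof}

On $T_3$ we use the coordinates $x=x_1$, $z=x_3$, so that
\[
G^3_\Omega(x,z)=\Omega(x)+\Omega(z)-\Omega(xz).
\]
As $x\to\infty$, one has $x^{-m}G^3_\omega=\omega_m(1-z^m)+O(1/x)$. By the implicit function theorem, for every $\epsilon\in\mu_m$ the curve $G_\omega^3=0$ has a unique branch
\begin{equation}\label{br}
z=z_\epsilon(x)=\epsilon+O(1/x),
\end{equation}
holomorphic at $x=\infty$, and $G^3_\omega$ vanishes on it to the first order. By a \emph{puncture} of a curve in $T_3$ we mean a point of its smooth compact model at which some $x_i$ has a zero or a pole.

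\begin{lemma}\label{three}
Up to a permutation of $x_1,x_2,x_3$, every puncture of the curve $G^3_\omega=0$ is one of the branches \eqref{br}. In particular $G^3_\omega$ and $D_3$ are square-free.
\end{lemma}

\begin{proof}
The orders $\nu_i$ of the $x_i$ at a puncture add up to zero and do not all vanish. The function $\omega(x_i)$ has a pole of order $m|\nu_i|$, so $\max|\nu_i|$ is attained at least twice. After a permutation, $\nu_1=-\nu_2<0$ and $\nu_3=0$. The limit of $z$ then satisfies $z^m=1$. Every component of the curve has a puncture, which gives the last claim.
\end{proof}

Let $\mathcal C=\{D_3=0\}$. This curve is invariant under permutations of the $x_i$. It turns out to carry the only resonance obstruction.

\begin{proposition}\label{real}
Let $\Omega\in\C[\xi^{\pm q}]$ be odd and divisible by $\vartheta_0$, and let $G^3_\Omega$ vanish on $\mathcal C$. Then $\Omega\in\V_0$.
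\end{proposition}

\begin{proof}
\emph{Step 1: a formal symmetry.} We construct a series $Y=\sum_{k\geq1}Y^{(k)}$ with $Y^{(1)}=\Omega(\Delta)w_0$ and $[K,Y]=0$. The induction follows the scheme of \cite{SW}.

Suppose that $\tilde Y=Y^{(1)}+\dots+Y^{(k-1)}$ commutes with $K$ in degrees below $k$. For $X=X_\gamma$ with $\gamma\in\I$, the Jacobi identity gives
\[
[K,[X,\tilde Y]]=[X,[K,\tilde Y]].
\]
Linear parts commute, so by \eqref{ext} the field $[X,\tilde Y]$ also vanishes in degrees below $k$. Let $R_X$ be its part of degree $k$. The same identity yields $G^{k+1}_\omega R_X=G^{k+1}_{\Omega_\gamma}R_K$. Therefore
\begin{equation}\label{div}
G^{k+1}_\omega\ \text{ divides }\ D_{k+1}R_K .
\end{equation}
We must show that $Y^{(k)}:=-R_K/G^{k+1}_\omega$ is a Laurent polynomial. For $k\ge4$ this follows from \eqref{div} and Lemma \ref{four}.

Let $k=2$. The relations $[K,X_\gamma]=0$ give
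\begin{equation}\label{quad}
G^3_\omega X_\gamma^{(2)}=G^3_{\Omega_\gamma}K^{(2)},
\end{equation}
so $G^3_\omega$ divides $D_3K^{(2)}$. Also $D_3$ divides $G^3_\Omega$, by the hypothesis and Lemma \ref{three}. Hence
\[
Y^{(2)}=\rho K^{(2)},\qquad \rho:=G^3_\Omega/G^3_\omega,
\]
is a Laurent polynomial.

Let $k=3$. By \eqref{div}, Lemma \ref{four} and the symmetry in $x_1,x_2,x_3$, it suffices to prove that $R_K$ vanishes on
\[
\Gamma:\ (x_1,x_2,x_3)=(x,\epsilon/x,y),\qquad \epsilon\in\mu_q .
\]
There $G^4_\Omega=G^4_\omega=0$, so the term $[K^{(3)},Y^{(1)}]$ of $R_K$ vanishes. The remaining term $[K^{(2)},Y^{(2)}]$ has the symbol
\[
\tfrac23\sum K^{(2)}(ab,c)\,K^{(2)}(a,b)\,\bigl(\rho(ab,c)-\rho(a,b)\bigr),
\]
summed over the three splittings $\{a,b\}\cup\{c\}$ of $\{x_1,x_2,x_3\}$. Note that $G^3(ab,c)+G^3(a,b)=G^4$. For the two splittings with $c\ne x_3$, the function $G^3_\omega(a,b)$ is not identically zero on $\Gamma$. Hence $\rho(ab,c)=\rho(a,b)$ on $\Gamma$, and these terms vanish. For the third splitting, l'H\^opital's rule in the variable $ab$ gives
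\[
\rho(x,\epsilon/x)=\pi_\Omega(x),\qquad \rho(\epsilon,y)=\pi_\Omega(y),\qquad
\pi_\Omega(\xi):=\frac{\dot\Omega(\xi)-\dot\Omega(1)}{\dot\omega(\xi)-\dot\omega(1)} .
\]
Consequently
\begin{equation}\label{obs}
R_K|_\Gamma=\tfrac23K^{(2)}(\epsilon,y)\,K^{(2)}(x,\epsilon/x)\,\bigl(\pi_\Omega(y)-\pi_\Omega(x)\bigr).
\end{equation}
Apply this formula first to an element $\Omega_\gamma\in\V$ not proportional to $\omega$. In that case $R_K=-G^4_\omega X_\gamma^{(3)}$ vanishes on $\Gamma$, while $\pi_{\Omega_\gamma}$ is not constant. Thus $K^{(2)}(\epsilon,y)K^{(2)}(x,\epsilon/x)\equiv0$, and \eqref{obs} vanishes for our $\Omega$ too.

\emph{Step 2: locality.} Let $l=\deg\Omega$. If $\tilde Y$ involves only $w_{-l},\dots,w_l$, then $R_K$ involves only $w_{-l-m},\dots,w_{l+m}$. By \eqref{ext}, the exponents of $x_1$ in $Y^{(k)}$ then lie in $[-l,l]$. By induction, $Y\in\C[[w_{-l},\dots,w_l]]$.

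\emph{Step 3: convergence.} Differentiate $\partial_KY=K'Y$ with respect to $w_{j+m}$, where $j\ge1$. This gives
\[
K_{w_m}\Delta^mY_{w_j}-Y_{w_j}\Delta^jK_{w_m}=b_j ,
\]
where $b_j$ is built from $K$ and the series $Y_{w_i}$, $i>j$, by shifts, derivatives, sums and products. Descending induction on $j$ and Lemma \ref{conv} show that $Y_{w_j}\in\A$ for $j\ge1$. The reflection $n\to-n$ gives the same for $j\le-1$.

So $Y$ differs from an element of $\A$ by a formal series $\psi(w_0)$ with $\psi(0)=0$. The series
\[
[K,\psi]=\psi'(w_0)K-\sum_iK_{w_i}\psi(w_i)
\]
therefore converges. Setting all variables except $w_m$ equal to zero, we see that $\psi$ converges. Hence $Y\in\A$.

\emph{Step 4: the conservation law.} The operator $L_Y\vartheta$ is $K$-invariant, and it vanishes at the origin because $\Omega$ is odd. By Lemma \ref{inv}, $L_Y\vartheta=0$.

Put $h=\Omega/\vartheta_0$ and $\gamma^{(2)}=\frac12\sum w_nh(\Delta)w_n$. Suppose that $W=Y-X_{\gamma^{(2)}+\dots+\gamma^{(k)}}$ vanishes in degrees below $k$; this is true for $k=2$. The lowest part of $L_W\vartheta=0$ reads, on $T_{k+1}$,
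\[
\frac{W^{(k)}(x_1,\dots,x_{k-1},x_k)}{\vartheta_0(x_{k+1})}=
\frac{W^{(k)}(x_1,\dots,x_{k-1},x_{k+1})}{\vartheta_0(x_k)} .
\]
This rational function $f$ is thus symmetric in all $k+1$ variables. Its poles lie in the set $\vartheta_0(x_k)=\vartheta_0(x_{k+1})=0$, of codimension two, so it is regular. Taking $\gamma^{(k+1)}=-f/(k+1)$ removes $W^{(k)}$.

We obtain a formal functional $\gamma$ whose gradient $\varphi$ satisfies $\vartheta\varphi=Y$. Enlarge $l$ so that the $\theta_j$ also involve only $w_{-l},\dots,w_l$. Assume that the parts of $\varphi$ of degree below $k$ involve only these variables. Then $\vartheta_0(x_1\cdots x_k)\varphi^{(k)}$ has exponents in $[-l-s,l+s]$, so $\varphi^{(k)}$ has exponents in $[-l,l]$. Thus $\varphi$ involves finitely many variables, and $\varphi\in\A$ by Lemma \ref{conv}. The functional $\gamma$ has the convergent density $\int_0^1w_0\varphi(\tau w)\,d\tau$.

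Finally, $\vartheta\grad\{\gamma,H\}=[K,Y]=0$, and $\grad\{\gamma,H\}$ vanishes at the origin. Lemma \ref{conv} gives $\{\gamma,H\}=0$. So $\gamma\in\I_0$ and $\Omega_\gamma=\Omega$.
\end{proof}

We now produce solutions of the functional equation $G^3_\Omega|_{\mathcal C}=0$. Let $E$ be the set of those $\epsilon\in\mu_m$ for which the branch \eqref{br} belongs to $\mathcal C$. Let $\G$ be the group, under composition, generated by the algebraic germs at infinity
\[
g_\epsilon(x)=xz_\epsilon(x)=\epsilon x+O(1),\qquad \epsilon\in E .
\]

\begin{lemma}\label{grp}
The map $g\mapsto\lim_{x\to\infty}g(x)/x$ is an isomorphism of $\G$ onto a group $\mu_d$, and $d$ divides the degree of every nonzero element of $\V$. A linear germ $\epsilon x$ belongs to $\G$ if and only if $\epsilon\in\mu_q$.
\end{lemma}

\begin{proof}
For $\Omega\in\V$ and $\epsilon\in E$, the difference $\Omega\circ g_\epsilon-\Omega=\Omega\circ z_\epsilon$ is bounded at infinity. Therefore
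\begin{equation}\label{bd}
\Omega\circ g-\Omega=O(1)\qquad\text{for all }g\in\G,\ \Omega\in\V .
\end{equation}
If $g=x+cx^{1-j}+\cdots$ with $c\ne0$ and $j\geq1$, then the left side has a pole of order $\deg\Omega-j$ whenever $\deg\Omega>j$. The degrees in $\V$ are unbounded, so no such $g$ belongs to $\G$. Hence the homomorphism $\G\to\mu_m$ is injective. The leading term of \eqref{bd} shows that $d\mid\deg\Omega$.

If $\epsilon x\in\G$, then \eqref{bd} and oddness give $\Omega(\epsilon x)=\Omega(x)$ on $\V$, so $\epsilon\in\mu_q$. Conversely, for $\epsilon\in\mu_q$ the curve $z=\epsilon$ lies in $\mathcal C$.
\end{proof}

The germ $\Lambda=\prod_{g\in\G}g$ is $\G$-invariant and has a pole of order $d$. For a polynomial $F$, let $P_F$ be the polynomial part of $F(\Lambda(x))$ at infinity; this is the classical construction of Faber polynomials. Put
\[
\Omega_F(\xi)=P_F(\xi)-P_F(1/\xi),\qquad \Theta(\xi)=(\xi^d-1)\vartheta_0(\xi).
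\]

\begin{proposition}\label{fab}
If $\Theta$ divides $\Omega_F$, then $\Omega_F\in\V_0$.
\end{proposition}

\begin{proof}
Since $\Lambda(\epsilon x)=\Lambda(x)$ for $\epsilon\in\mu_q$, we have $\Omega_F\in\C[\xi^{\pm q}]$. At infinity, $\Omega_F=F(\Lambda)-P_F(0)+O(1/x)$. Hence along the branch \eqref{br} with $\epsilon\in E\subset\mu_d$,
\[
G^3_{\Omega_F}=\Omega_F(x)-\Omega_F(g_\epsilon(x))+\Omega_F(z_\epsilon(x))\longrightarrow\Omega_F(\epsilon)=0 .
\]
By Lemma \ref{three}, the regular function $G^3_{\Omega_F}$ tends to zero at every puncture of $\mathcal C$. It vanishes on $\mathcal C$ by the maximum principle, and Proposition \ref{real} applies.
\end{proof}

\section{The periodic finite-dimensional reduction}

The Fourier modes on $M_{(N)}$ are labelled by $\mu_N$, so we need to interpolate by elements of $\V_0$ at roots of unity. We use the theorem of Ihara, Serre and Tate \cite{La}: \emph{if an irreducible curve in $(\C^*)^2$ contains infinitely many points whose coordinates are both roots of unity, then some nontrivial monomial $x^ay^b$ is constant on it.}

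Let $\Sigma$ be the compact Riemann surface of the field generated by the germs $g\in\G$. Each $g$, including the identity germ $x$, is a nonconstant meromorphic function on $\Sigma$. Let $Z\subset\C^*$ be the zero set of $\Theta$; it is invariant under inversion and contains $\pm1$.

\begin{definition}
A root of unity $\zeta$ is \emph{exceptional} if there are $p\in\Sigma$ and $g\in\G$ such that $x(p)=\zeta^{\pm1}$ and one of the following holds:
\begin{enumerate}
\item[(a)] $g(p)\in Z$;
\item[(b)] $g$ is not linear and $g(p)$ is a root of unity.
\end{enumerate}
The set of exceptional roots of unity is denoted by $B$.
\end{definition}

The set $B$ is finite. This is evident for (a). If (b) held at infinitely many points for some $g$, a nontrivial monomial $x^ag^b$ would be constant. Since $g\sim\epsilon x$ at infinity, this forces $a=-b$, and $g$ would be linear.

\begin{lemma}\label{sep}
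If $N$ is coprime to $q$, then every function on $\mu_N\setminus B$ that changes sign under $\zeta\mapsto1/\zeta$ is the restriction of an element of $\V_0$.
\end{lemma}

\begin{proof}
Otherwise there are numbers $c_\zeta=-c_{1/\zeta}$, $\zeta\in\mu_N\setminus B$, not all zero, such that $\sum c_\zeta\Omega(\zeta)=0$ for all $\Omega\in\V_0$. By Proposition \ref{fab}, the linear form $F\mapsto\sum c_\zeta\Omega_F(\zeta)$ depends only on $\Omega_F$ modulo $\Theta$. So it equals $\ell(\Omega_F)$, where $\ell$ is a linear combination of values and derivatives at the points of $Z$.

By Cauchy's formula there is a rational differential $\alpha$ such that, for every polynomial $P$ and $\hat P(x):=P(x)-P(1/x)$,
\[
\sum c_\zeta\hat P(\zeta)-\ell(\hat P)=\frac1{2\pi i}\oint P\alpha ,
\]
the integral being taken over a large circle. We take $\alpha$ to be the sum of its principal parts at finite points. Its poles lie in $\mu_N\cup Z$, and its residue at $\zeta\in\mu_N\setminus B$ is $2c_\zeta$. The choice $P=1$ shows that $\alpha$ is holomorphic at infinity. Thus
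\[
\oint F(\Lambda)\,\alpha=\oint P_F\,\alpha=0\qquad\text{for every polynomial }F .
\]
Substituting $x\to g(x)$ and summing over $\G$, we get $\oint F(\Lambda)\beta=0$, where $\beta=\sum_{g\in\G}g^*\alpha$.

Suppose that $\beta\ne0$, with leading term $c\,x^{-j-1}dx$, $j\ge1$. The $\G$-invariance of $\beta$ gives $d\mid j$, and then $\oint\Lambda^{j/d}\beta\neq0$, which is impossible. So $\beta=0$ near infinity, and by analytic continuation
\begin{equation}\label{tr}
\sum_{g\in\G}g^*\alpha=0\quad\text{on }\Sigma .
\end{equation}

Choose $\zeta$ with $c_\zeta\neq0$ and $p\in\Sigma$ with $x(p)=\zeta$. The term $x^*\alpha$ of \eqref{tr} has a pole at $p$. Hence so does another term, and $g(p)\in\mu_N\cup Z$ for some $g\neq x$. As $\zeta\notin B$, the germ $g=\epsilon x$ is linear and $\epsilon\zeta\in\mu_N$. By Lemma \ref{grp}, $\epsilon\in\mu_N\cap\mu_q=\{1\}$, a contradiction.
\end{proof}

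The preceding analysis leads to the main result.

\begin{theorem}\label{main}
Let the scalar Hamiltonian system \eqref{sys} be regular and have infinitely many linearly independent local conservation laws. Then these laws commute, and the following statements hold near the origin.
\begin{enumerate}
\item[(i)] There is an integer $N_0$, depending only on $\omega$ and $\vartheta_0$, such that the reduction to $M_{(N)}$ is Liouville integrable for every $N$ coprime to $N_0$, in particular for all large primes. The integrals are local conservation laws.
\item[(ii)] For these $N$, the reduction has analytic Birkhoff coordinates on the symplectic leaf through the origin. If $\vartheta$ and $H$ are real, the origin is Lyapunov stable and almost every small real solution on $M_{(N)}$ is quasi-periodic in time.
\item[(iii)] For every $N$ coprime to $q$, there are $\frac12|\mu_N\setminus B|$ local conservation laws with generically independent Hamiltonian fields on $M_{(N)}$. So at most $|B|/2$ integrals are missing, uniformly in $N$.
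\item[(iv)] If $\vartheta$ has constant coefficients and the degrees of the elements of $\V$ have greatest common divisor one, then the reduction is Liouville integrable for every $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Commutativity was shown in Lemma \ref{inv}. We begin with (iii). Write
\[
w_n=\sum_{\zeta\in\mu_N}a_\zeta\zeta^n,\qquad \mu_N\setminus B=\{\zeta_1^{\pm1},\dots,\zeta_r^{\pm1}\}.
\]
By Lemma \ref{sep} there are $\gamma_1,\dots,\gamma_r\in\I_0$ with $\Omega_{\gamma_j}(\zeta_k)=\delta_{jk}\vartheta_0(\zeta_j)$. The linear part of $X_\gamma$ multiplies $a_\zeta$ by $\Omega_\gamma(\zeta)$. Hence
\[
\det\bigl(\partial_{X_{\gamma_j}}a_{\zeta_k}\bigr)=\prod_{j=1}^r\vartheta_0(\zeta_j)\,a_{\zeta_j}+\text{terms of higher degree}.
\]
Since $\vartheta_0(\zeta_j)\ne0$, the fields are independent outside a proper analytic subset.

(i) Let $N_0$ be a common multiple of $m$ and of the orders of all elements of $B$. The group $\G$ is generated by some of the $m$ germs $g_\epsilon$, and these are determined by $\omega$. So only finitely many sets $B$ can occur for given $\omega$ and $\vartheta_0$, and $N_0$ can be chosen to serve them all. If $N$ is coprime to $N_0$, then $\mu_N\cap B=\{1\}$ and $N=2r+1$. The rank of $\vartheta$ equals $2r$ at the origin and cannot be larger nearby. Now (i) follows from (iii).

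(ii) As the rank is constant near the origin, there is an analytic Casimir function $C=a_1+\cdots$. After subtracting a multiple of $C^2$, we have
\begin{equation}\label{act}
\gamma_j=N\,a_{\zeta_j}a_{1/\zeta_j}+O(|a|^3).
\end{equation}
Vey's theorem \cite{Ve} concerns $r$ commuting analytic germs on a $2r$-dimensional symplectic manifold, critical at the origin, whose quadratic parts span a Cartan subalgebra of $\mathfrak{sp}_{2r}$. It provides analytic canonical coordinates in which these germs, and hence all germs commuting with them, depend only on the $r$ products of conjugate coordinates. By \eqref{act} it applies on the leaf $C=0$.

In the real case, $C$ may be taken real, and each $\gamma_j$ may be replaced by its real part without changing \eqref{act}. The integral $C^2+\sum\gamma_j$ then has a strict minimum at the origin. This gives stability and the compactness of small level sets of $(C,\gamma_1,\dots,\gamma_r)$. This map is a submersion almost everywhere, so by Sard's theorem almost every point lies on a regular level. The Liouville--Arnold theorem \cite{Ar} gives quasi-periodicity.

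(iv) By Lemma \ref{grp}, $d=q=1$. Then $B$ consists of the roots of unity at which $\vartheta_0$ vanishes. So $|\mu_N\setminus B|$ is the rank of $\vartheta$ on $M_{(N)}$, and (iii) applies.
\end{proof}

\begin{remark}
Some arithmetic condition is necessary in Lemma \ref{sep}. For the system $dw_n/dt=\exp w_{n+2}-\exp w_{n-2}$ one has $K^{(2)}(a,b)=\omega(ab)/2$. Relation \eqref{quad} at $b=-1$ gives $\Omega(-\xi)=\Omega(\xi)$ for all $\Omega\in\V$. For even $N$, the quadratic parts of the conservation laws therefore cannot distinguish the modes $\zeta$ and $-\zeta$.
\end{remark}

\section{Example 1: the Riemann--Burgers and Bogoyavlensky dynamical systems and their integrability}

The systems \eqref{bog} are regular, with
\[
\omega(\xi)=\sum_{j=1}^m(\xi^j-\xi^{-j}),\qquad \vartheta=\omega(\Delta),\qquad H=\sum_n\exp w_n ,
\]
and they have infinitely many local conservation laws \cite{Bo}. So Theorem \ref{main} applies for every $m$. Their periodic reductions have been studied by spectral methods \cite{FV,In}, and we use them only to illustrate the set $B$.

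For $m=1$, part (iv) gives Liouville integrability for all periods. The same conclusion holds for every regular three-point system with a constant Poissonian operator and infinitely many local conservation laws.

For $m=2$, write $\omega(\xi)=P(\xi)-P(1/\xi)$ with $P(\xi)=\xi^2+\xi$. For $g=-1-x$ and $z=g/x$ one checks that
\[
P(g)=P(x),\qquad P(z)=P(1/x),\qquad P(1/z)=P(1/g).
\]
Hence $G^3_\omega(x,z)=0$, so $g_{-1}=-1-x$ and $\G\subset\{x,\,-1-x\}$. The set $Z$ consists of the zeros of $\vartheta_0=\xi^{-2}(\xi+1)(\xi^3-1)$. If $\zeta$ and $-1-\zeta$ both lie on the unit circle, then $\zeta$ is a primitive cube root of unity. Thus $B=Z$. Since $q=1$, part (iii) again gives Liouville integrability for all periods.

\section{Example 2: dynamical systems of discrete nonlinear Schr\"odinger type and their integrability}\label{S5}

Theorem \ref{main} cannot be extended to arbitrary multi-component systems, since adjoining any decoupled Hamiltonian lattice preserves the hierarchy of conservation laws. There is, however, an analogue for $w=(u,v)^\intercal$ and
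\begin{equation}\label{nls}
K(w_{-m},\dots,w_m)=\vartheta\grad H,\qquad
\vartheta=f(u_0v_0)\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad f(0)=1,
\end{equation}
where $f$ and $H$ are analytic and $H$ is invariant under $(u,v)\mapsto(cu,v/c)$.

In this section all functionals and fields are invariant under this scaling. A functional $\gamma$ then begins with $\sum v_n\Omega_\gamma(\Delta)u_n$, where the Laurent polynomial $\Omega_\gamma$ need not be odd. The field $X_\gamma$ has the linear part $(\Omega_\gamma(\Delta)u_0,-\Omega_\gamma(\Delta^{-1})v_0)^\intercal$. We define $\I$, $\omega$, $\V$ and $q$ as before. Regularity now means that $m\geq 1$ and the matrices $K_{w_{\pm m}}(0)$ are invertible, that is, $\omega_m\omega_{-m}\ne0$.

\begin{theorem}\label{two}
Let \eqref{nls} be regular with $\dim\I=\infty$. Assume that there is no $\epsilon\in\C^*$ for which $\Omega(\xi)+\Omega(\epsilon/\xi)$ is constant for all $\Omega\in\V$. Then $\V=\C[\xi^{\pm q}]$, and the $N$-periodic reduction is Liouville integrable near the origin for every $N$ coprime to $q$. For $m=1$ this includes every $N$.
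\end{theorem}

\begin{proof}
Represent $u_j$ by $x^j$ and $v_j$ by $y^{-j}$. By the scaling invariance, each component of a homogeneous functional, field or operator has an even number $2k$ of legs. Its symbol is a function on the torus $x_1\cdots x_k=y_1\cdots y_k$, and the linear field given by $\Omega$ multiplies it by
\[
G^{2k}_\Omega=\sum_{i=1}^k\bigl(\Omega(x_i)-\Omega(y_i)\bigr).
\]
Let $k\ge2$ and eliminate one variable. In each remaining variable, the extreme exponents of $G^{2k}_\omega$ are $\pm m$, because each of the two extreme coefficients is a nonzero constant plus a multiple of a nonconstant monomial. This replaces \eqref{ext}. As in Lemma \ref{inv}, the space $\I$ is commutative and $\dim\V=\infty$.

Apply the proof of Lemma \ref{four} to three elements of $\V$ that are independent modulo constants. The conormal covectors change only by the signs of their $y$-components, so the collinearity argument is the same. A common resonance hypersurface can therefore occur only for $2k=4$, and it has the form $x_i=\epsilon y_j$ or $x_1x_2=\epsilon$. In the second case $\Omega(x)+\Omega(\epsilon/x)$ is constant on $\V$, which is excluded. In the first case $\Omega(\epsilon y)-\Omega(y)$ is constant, hence zero. So $\epsilon\in\mu_q$, and $G^4_\omega$ vanishes there to the first order. Thus $D_k=1$ for six or more legs, and $D_4$ divides $G^4_\Omega$ for every $\Omega\in\C[\xi^{\pm q}]$.

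For such an $\Omega$ we repeat Step 1 of Proposition \ref{real}. There are no terms of even degree. The relations $G^4_\omega X_\gamma^{(3)}=G^4_{\Omega_\gamma}K^{(3)}$ show that $G^4_\omega$ divides $D_4K^{(3)}$, so $Y^{(3)}=K^{(3)}G^4_\Omega/G^4_\omega$ is a Laurent polynomial. All higher terms are Laurent polynomials by \eqref{div}. Steps 2 and 3 apply as written, with matrix-valued $Y_{w_j}$ and the vector form of Lemma \ref{conv}. They give a convergent local symmetry $Y$.

As in Step 4, $L_Y\vartheta=0$. Since $\vartheta$ is invertible, this means that $\varphi=\vartheta^{-1}Y$ satisfies $\varphi'=\varphi'^*$. Hence $\varphi=\grad\gamma$ for a local functional $\gamma$. It is conserved because $[K,Y]=0$, and $\Omega_\gamma=\Omega$.

If $N$ is coprime to $q$, the function $\xi^q$ separates the points of $\mu_N$. For each $\zeta\in\mu_N$ there is then a conservation law $\gamma_\zeta$ such that $\Omega_{\gamma_\zeta}|_{\mu_N}$ is the indicator function of $\zeta$. The determinant used in Theorem \ref{main}, taken in the Fourier modes of $u$, shows that these $N$ commuting integrals have generically independent fields on the $2N$-dimensional phase space.
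\end{proof}

The discrete nonlinear Schr\"odinger system \cite{AL,PBPS} has this form, with $f=1-u_0v_0$ and $\omega=i(\xi-2+\xi^{-1})$. Its conservation law $\sum v_nu_{n+1}$ has $\Omega=\xi$, so the additional assumption of Theorem \ref{two} is satisfied.

\section{Conclusion}

For regular scalar Hamiltonian lattices of any order, an infinite hierarchy of local conservation laws yields a complete set of commuting integrals for all periods coprime to a fixed integer. Within the gradient-holonomic scheme of \cite{PBPS}, it is therefore enough to know one local Poissonian structure and to know that the asymptotic solution to the Lax equation generates infinitely many linearly independent conservation laws, analytic at the constant state.

Our statements are local near that state, and no Lax representation is constructed. We do not know whether Liouville integrability can fail for the remaining periods. Non-regular systems, such as the Ragnisco--Tu lattice, are not covered.

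Among other approaches, the complete integrability of periodic lattices has been established for particular families from their Lax matrices \cite{FV,In}, and Birkhoff coordinates are known for the Toda lattice \cite{HK}. The recent finite-dimensional reductions of \cite{Mi} also start from a Lax representation. The symmetry approach \cite{Ya,MNW} takes an infinite hierarchy as the definition of integrability. We know of no earlier result that deduces the Liouville property from this definition for lattices of arbitrary order.

The closest general work is that of Zakharov and Schulman \cite{ZS} on continuous wave systems. They derive infinitely many invariants from one additional invariant, and obtain complete integrability when the dispersion law is non-degenerate with respect to decays. Theorem \ref{main} allows nontrivial three-wave resonances with nonzero amplitude.

Several of our tools come from these works. The study of resonance manifolds carrying many additive invariants goes back to \cite{ZS}. The induction through common factors of the functions $G^k_\Omega$ is due to Sanders and Wang \cite{SW}, and the symbolic calculus for lattices is developed in \cite{MNW}. The comparison of leading coefficients in Step 3 is standard in the symmetry approach \cite{Ya}. Diophantine results involving roots of unity were applied to symmetries in \cite{BSW}. What we add is the use of the finite group $\G$ and the trace identity \eqref{tr} to prove the independence of the integrals.

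\end{document}
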